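# Prescribed mean curvature flow of Cauchy hypersurfaces without curvature assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp interior estimate for the prescribed mean curvature flow in an arbitrary globally hyperbolic spacetime. If a solution stays between two Cauchy hypersurfaces, its gradient function and mean curvature at flow time $s$ are locally at most $C(1+s^{-1/2})$, where $C$ is independent of the solution. We deduce long-time existence between barriers for all initial Cauchy hypersurfaces, including Lipschitz ones with null pieces. We also obtain a necessary and sufficient condition for monotone convergence. These results need no energy condition, bounded geometry, completeness or topological hypothesis. The main tool is a cutoff function on the tangent bundle that is invariant under the geodesic flow.

## 1. Introduction

### Setting

Let $(N^{n+1},g)$ be a smooth, connected, globally hyperbolic spacetime. By Bernal and Sánchez [BS],
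$$N=I\times M,\qquad g=-\beta^2dt^2+g_t,$$
where $I$ is an open interval and each slice is a Cauchy hypersurface, that is, a set met exactly once by every inextendible timelike curve.

Every Cauchy hypersurface is the graph of a locally Lipschitz function $u:M\to I$ with $\beta|Du|_{g_u}\le1$ almost everywhere. We call such a function a *Cauchy graph*. A $C^1$ function is *spacelike* if this inequality is strict everywhere. A *slab* is the closed region between two ordered Cauchy graphs.

For a spacelike graph, let $\nu$ be the future unit normal, and put
$$AX=\bar\nabla_X\nu,\qquad H=\operatorname{tr}A,\qquad T=\beta^{-1}\partial_t,\qquad v=-\langle T,\nu\rangle\ge1.$$
Fix $\mathcal H\in C^{\ell,\alpha}_{\rm loc}(N)$, with $\ell\ge2$ and $0<\alpha<1$. The prescribed mean curvature flow is $\partial_sF=(H-\mathcal H)\nu$. Up to tangential motion, it is the equation
$$\partial_su=Q[u]:=\frac{H-\mathcal H}{\beta v}.\tag{1}$$
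A *flow* is a $C^{2,1}$ solution of (1) that is spacelike for each $s>0$. A flow on $M\times(0,\infty)$ *converges* if it tends in $C^{\ell+2}_{\rm loc}(M)$ to a spacelike Cauchy graph with $H=\mathcal H$.

### Previous results

For compact $M$, Ecker and Huisken [EH] studied the flow between barriers, assuming the timelike convergence condition and monotonicity of $\mathcal H$. Gerhardt [G] removed both assumptions. For noncompact $M$, the main results are the following.

* Ecker treated asymptotically flat spacetimes with an energy condition [E1] and Minkowski space [E2]. He also proved interior estimates near null initial data [E3]. Hershkovits and Senatore [HS] proved a local gradient estimate in de Sitter space for flows with bounded nonnegative $H$.

* Kröncke et al. [K] proved convergence for $\mathcal H=0$ in asymptotically flat product spacetimes, for $n\ne2$ and uniformly spacelike data with a limit at infinity. They conjectured the case $n=2$ and asked whether uniform spacelikeness can be relaxed.

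* Gentile and Vertman [GV] considered warped products $-dt^2+f(t)^2\tilde g$ with a fibre of bounded geometry. They obtained long-time existence for $C^{3,\alpha}$ data with $H-\mathcal H\le-\delta<0$. For convergence they also assume strict timelike convergence, and that $M$ is the interior of a compact manifold with boundary. They note that they could not extend Gerhardt's argument to the noncompact case. (Their $H$ and $\mathcal H$ have the opposite sign to ours. Their height equation is the one valid along normal trajectories, whereas (1) holds at fixed $x\in M$.)

* Tam [T] removed the warped product structure. His long-time theorems assume uniform bounds on the time function, on all derivatives of the curvature and of $\mathcal H$, and on the initial geometry. They also assume a lower bound for $\operatorname{Ric}$ on unit timelike vectors. His convergence theorems need monotone $\mathcal H$ and further curvature conditions. For instance, if $H\ge\mathcal H\ge0$ initially and timelike convergence holds, he obtains subsequential Hausdorff convergence [T, Theorem 1.4].

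### New results

**Theorem A (interior estimate).** *Let $\Omega$ be a slab and let $K\subset M$ be compact. There are a compact set $K'\supset K$ and a constant $C$ with the following property. If $U\supset K'$ is open, then every flow on $U\times(0,S)$ whose graphs lie in $\Omega$ satisfies*
$$v+|H|\le C(1+s^{-1/2})\qquad\text{on }K\times(0,S).\tag{2}$$
*Both $K'$ and $C$ depend only on the spacetime, $\mathcal H$, $\Omega$ and $K$.*

The rate is sharp for both terms. In Minkowski space with $\mathcal H=0$, the function $u=\arcsin(e^{-s}\sin x_1)$ is a flow coming out of a null zigzag (cf. [Ha]). It has
$$\max v=(1-e^{-2s})^{-1/2},\qquad \max|H|=(e^{2s}-1)^{-1/2}.$$

A *pair of barriers* on $[0,S)$, where $S\le\infty$, consists of functions $b^-<b^+$ in $C^{2,1}(M\times[0,S))$ that are spacelike Cauchy graphs for each $s$ and satisfy
$$\partial_sb^-\le\min(0,Q[b^-]),\qquad \partial_sb^+\ge\max(0,Q[b^+]).$$
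For *static* barriers, this says that $H\ge\mathcal H$ on $b^-$ and $H\le\mathcal H$ on $b^+$.

**Theorem B (existence).** *Let $b^\pm$ be barriers on $[0,S)$, and let $u_0$ be any Cauchy graph with $b^-(\cdot,0)\le u_0\le b^+(\cdot,0)$. There is a flow of spacelike Cauchy graphs on $M\times(0,S)$ with $b^-\le u\le b^+$, such that $u(\cdot,s)=u_0+O(\sqrt s)$ locally uniformly as $s\to0$. If $u_0$ is spacelike and $C^3$, the flow is $C^{2,1}$ up to $s=0$.*

**Theorem C (convergence).**

1. *Every flow on $M\times(0,\infty)$ that is monotone in $s$ and stays in a slab converges.*
2. *Let $u_0$ be a $C^3$ spacelike Cauchy graph with $H\ge\mathcal H$. A convergent nondecreasing flow starting at $u_0$ exists if and only if there is a $C^2$ spacelike Cauchy graph $b\ge u_0$ with $H\le\mathcal H$. The flow can be chosen so that its limit is the smallest such $b$. The time-reversed statement also holds.*
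3. *Let $\Omega$ be the slab between static barriers. Suppose that $\mathcal H$ is bounded on $\Omega$, and that $\operatorname{Ric}(\xi,\xi)+d\mathcal H(\xi)\ge\delta>0$ for all future unit timelike vectors $\xi$ over $\Omega$. Then every Cauchy graph in $\Omega$ is the initial value of a convergent flow with $\sup_M|H-\mathcal H|\le Ce^{-\delta s}$ for $s\ge1$.*

Part 2 extends Gerhardt's convergence theorem to all globally hyperbolic spacetimes.

The solutions in the convergence theorem of [GV] are monotone and bounded, and part 1 shows that nothing more is needed. (Strict timelike convergence forces $f''<0$, which is impossible for a positive function on $\mathbb R$. That hypothesis of [GV] must therefore be read on the range of the solution.) Compared with [T, Theorem 1.4], parts 1 and 2 drop all uniform bounds, the energy condition, and the sign and monotonicity of $\mathcal H$, and they give full $C^{\ell+2}_{\rm loc}$ convergence. Part 3 needs no sign condition on the initial data.

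**Corollary D (warped products).** *Let $g=-dt^2+f(t)^2\tilde g$, with $(M,\tilde g)$ complete.*

1. *If $I=\mathbb R$, and $f'/f$ and $\mathcal H$ are bounded, then every bounded Cauchy graph is the initial value of a flow defined for all time.*
2. *Let $\Omega=[t_1,t_2]\times M$. Suppose that $M$ has positive injectivity radius, that its curvature and all covariant derivatives of the curvature are bounded, and that $\|\mathcal H\|_{C^{\ell,\alpha}(\Omega)}<\infty$. Then flows on $M\times(0,S)$ in $\Omega$ satisfy (2) uniformly on $M$. They have uniform $C^{\ell+2,\alpha}$ bounds away from $s=0$, and they are determined by their initial values.*
3. *Suppose, in addition to the hypotheses of part 2, that the slices $t_1,t_2$ are static barriers, and that $f''\le0$ and $\partial_t(f\mathcal H)-nf''\ge\delta>0$ on $\Omega$. Then $\Omega$ contains exactly one spacelike Cauchy graph with $H=\mathcal H$. The flow from every Cauchy graph in $\Omega$ converges to it exponentially in $C^{\ell+2}(M)$.*

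The last result removes the two restrictions in [K] mentioned above.

**Corollary E.** *Let $g=-dt^2+\tilde g$ on $\mathbb R\times M$ and let $\mathcal H=0$. Suppose that $M$, of any dimension, is asymptotically flat in the sense of [K]: outside a compact set, $\tilde g_{ij}=\delta_{ij}+o(1)$ and $\partial_k\tilde g_{ij}=o(1/r)$. Then every 1-Lipschitz function $u_0$ with a finite limit $c$ at infinity is the initial value of a flow that converges to $c$ uniformly and locally smoothly. If $M$ has bounded geometry as in Corollary D(2), the convergence is uniform in all derivatives.*

Without uniform geometry, our derivative estimates are local in space, and we claim neither uniqueness of the flow nor completeness of the hypersurfaces. Hypersurfaces that are not Cauchy, which [E2] allows in Minkowski space, are not covered.

### Method

The usual localization, due to Bartnik [B2], absorbs cutoff errors by an improved Kato inequality that requires a bound on $H$. No such bound is available here. We instead cut off according to the point where the *normal geodesic* meets a fixed slice. The largest cutoff errors then vanish identically.

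This is suggested by the fact that variational solutions of the elliptic problem degenerate only along null geodesics [BSi, B2], and by the cutoffs used in propagation of singularities. We also use Gerhardt's double exponential weight [G] and Bartnik's two-weight argument at the boundary [B1].

## 2. Preliminaries

### Causality

For a compact set $P\subset N$ and a Cauchy hypersurface $\Sigma$, the sets $J^\pm(P)\cap J^\mp(\Sigma)$ are compact [BGP, Appendix A.5]. Writing $J=J^+\cup J^-$, we obtain
$$J(P)\cap\Omega\ \text{ is compact for every slab }\Omega.\tag{3}$$

A spacelike graph $u$ over all of $M$ that lies in a slab is Cauchy. Indeed, along a future timelike curve, $t-u$ has positive derivative at each of its zeros, so it has at most one zero. An inextendible timelike curve meets both boundaries of the slab, so there is a zero.

### Parabolic theory

In coordinates, (1) has the form
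$$u_s=a^{ij}(x,u,Du)u_{ij}+a^0(x,u,Du).$$
It is uniformly parabolic when the graphs lie in a compact set and $v$ is bounded. We use two standard consequences of local existence theory, Hölder gradient estimates and Schauder estimates [L, Chapters IV, VIII and XII]. Hölder spaces in $(x,s)$ are parabolic.

**(P1)** Flows are locally $C^{\ell+2,\alpha}$. If the graphs lie in a compact set, a bound for $v$ gives interior $C^{\ell+2,\alpha}$ bounds. For $C^3$ initial data, it also gives spatially interior $C^{2,\alpha}$ bounds up to $s=0$.

**(P2)** Let $D\subset M$ be a compact smooth domain, and let $u_0$ be $C^3$ and spacelike near $D$. There is a flow with initial and lateral boundary values $u_0$, on a maximal interval $[0,S_*)$. Both $u$ and $Du$ are continuous on $D\times[0,S_*)$, and $u$ is $C^{2,\alpha}$ up to $\partial D$ for $s>0$. If $S_*<\infty$, then $v$ is unbounded or the graphs do not stay in a compact set. No second-order compatibility condition is needed for this regularity.

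We also use the comparison principle on compact cylinders, for a subsolution and a supersolution of which one is spacelike and $C^{2,1}$ on the closed cylinder. If that one is the supersolution $b$, then $b+\varepsilon e^{\Lambda s}$ is a strict supersolution for large $\Lambda$ and all sufficiently small $\varepsilon>0$. It therefore admits no first interior contact. The other case is symmetric.

### Evolution equations

Let $\nabla$ and $\Delta=\operatorname{div}\nabla$ refer to the induced metric. Put $\mathcal L=\partial_s-\Delta$, where $\partial_s$ is taken along normal trajectories. This derivative differs from the one at fixed $x$ by a tangential derivative, so $\mathcal Lw\ge0$ at an interior parabolic maximum of a function $w$. Set
$$Z=H-\mathcal H,\qquad Y=\operatorname{Ric}(\nu)+\bar\nabla\mathcal H,\qquad q=\langle Y,\nu\rangle.$$

The standard variation formulas [EH] are
$$\bar\nabla_s\nu=\nabla Z,\qquad \partial_sH=\Delta Z-(|A|^2+\operatorname{Ric}(\nu,\nu))Z.$$
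By the Codazzi equation, the connection Laplacian of $\nu$ is $\Delta\nu=\nabla H+\operatorname{Ric}(\nu)^\top+|A|^2\nu$. Since $Y^\top=Y+q\nu$, we get
$$(\bar\nabla_s-\Delta)\nu=-(|A|^2+q)\nu-Y,\tag{4}$$
$$\mathcal LZ=-(|A|^2+q)Z.\tag{5}$$
For a function $\eta$ on $N$ and an orthonormal tangent frame $e_i$,
$$\mathcal L\eta=-\mathcal H\,d\eta(\nu)-\sum_i\bar\nabla^2\eta(e_i,e_i).\tag{6}$$

Let $\|\cdot\|$ be the norm of the Riemannian metric $g+2T^\flat\otimes T^\flat$. Then $v\le\|\nu\|\le\sqrt2\,v$. For a tangent vector $X$, put $\omega(X)=-\langle X,T\rangle/v$ and $X'=X-\omega(X)\nu$. We have $|\omega|^2=1-v^{-2}$, $X'\perp T$, and $\langle X',X'\rangle=|X|^2-\omega(X)^2$. Thus
$$X=\omega(X)\nu+X',\qquad |\omega|\le1,\qquad \|X'\|\le|X|.\tag{7}$$
In particular, $\|X\|\le3v|X|$.

## 3. The main differential inequality

Let $\mathcal C\subset TN$ be the bundle of nonzero future causal vectors. Let $\mathcal G$ denote differentiation along the geodesic flow. It raises the degree of homogeneity in the fibre by one. A function $\tau$ is *temporal* if $\dot\tau:=\mathcal G\tau$, that is $\xi\mapsto d\tau(\xi)$, is positive on $\mathcal C$.

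**Proposition 1.** *Let $P\subset N$ be compact, let $\tau$ be a $C^3$ temporal function near $P$, and put $L=\max_P|\tau|$. Let $\chi:\mathcal C\to[0,1]$ be smooth up to the null cone and homogeneous of degree zero, with $\mathcal G\chi=0$. Define*
$$\Psi_\pm=\dot\tau\,\exp\!\big(e^{\lambda(L\pm\tau)}\big).$$
*For every sufficiently large $\lambda$ there are constants $w_0,c>0$ with the following property. Along any flow, and for either sign, the function $w=(\chi\Psi_\pm)(\nu)$ satisfies*
$$\mathcal Lw\le-cw^3\qquad\text{at all points of }P\text{ where }w\ge w_0.$$

*Proof.* The vectors of $\mathcal C$ over $P$ with $\|\xi\|=1$ form a compact set. Hence any continuous quantity that is homogeneous of degree $k$ is $O(v^k)$ at $\nu$, and $\dot\tau(\nu)$ is comparable to $v$. All constants below are independent of the flow.

*Step 1: choice of $\lambda$.* Put $E=e^{\lambda(L\pm\tau)}\ge1$ and $m=\mathcal G\log\Psi_\pm$. Then
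$$m=\mathcal G\log\dot\tau\pm\lambda E\dot\tau,\qquad
\mathcal Gm=\mathcal G^2\log\dot\tau\pm\lambda E\,\mathcal G^2\tau+\lambda^2E\dot\tau^2.$$
Since $q=O(v^2)$, there are $c_0,C_0>0$, independent of $\lambda$, such that
$$\mathcal Gm+\mathcal Hm+q\ge(c_0\lambda^2E-C_0\lambda E-C_0)v^2.$$
For large $\lambda$ we therefore have
$$\mathcal Gm+\mathcal Hm+q\ge2v^2.\tag{8}$$
Fix such a $\lambda$. From now on constants may depend on it. The function $\Phi=\chi\Psi_\pm$ is homogeneous of degree one. Because $\mathcal G\chi=0$,
$$\mathcal G\Phi=m\Phi,\qquad \mathcal G^2\Phi=(m^2+\mathcal Gm)\Phi,\qquad |m|\le Cv.\tag{9}$$

*Step 2: the chain rule.* At $p\in P$, take normal coordinates $y\in T_pN$ and trivialize $TN$ by radial parallel transport. Then $\Phi$ is a function of $(y,\xi)$. We evaluate its partial derivatives at $(0,\nu)$.

Along any curve through $p$, first and second covariant derivatives at $p$ agree with ordinary derivatives in this trivialization. This holds because the connection form vanishes at $p$ and its first derivative there is antisymmetric. The geodesic flow through $\nu$ is $r\mapsto(r\nu,\nu)$, so
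$$\mathcal G\Phi=\Phi_y(\nu),\qquad \mathcal G^2\Phi=\Phi_{yy}(\nu,\nu).$$
Homogeneity gives the identities
$$\Phi_\xi(\nu)=\Phi,\qquad \Phi_{y\xi}(\cdot,\nu)=\Phi_y,\qquad \Phi_{\xi\xi}(\cdot,\nu)=0,\tag{10}$$
and the bounds
$$\|\Phi_y\|+\|\Phi_{yy}\|\le Cv,\qquad \|\Phi_\xi\|+\|\Phi_{y\xi}\|\le C,\qquad \|\Phi_{\xi\xi}\|\le C/v.\tag{11}$$
The hypersurface has velocity $Z\nu$ and mean curvature vector $H\nu$. So the chain rule and (4) give
$$\begin{aligned}
\mathcal Lw={}&-(|A|^2+q)w-\mathcal H\,\mathcal G\Phi-\Phi_\xi(Y)\\
&-\sum_i\big[\Phi_{yy}(e_i,e_i)+2\Phi_{y\xi}(e_i,Ae_i)+\Phi_{\xi\xi}(Ae_i,Ae_i)\big].
\end{aligned}\tag{12}$$

*Step 3: the error terms.* We have $\Phi_\xi(Y)=O(v)$. Since $\sum_i e_i\otimes e_i=g^{-1}+\nu\otimes\nu$,
$$\sum_i\Phi_{yy}(e_i,e_i)=\mathcal G^2\Phi+O(v).$$
For unit tangent vectors $X_1,X_2$, equations (7), (10) and (11) give
$$\Phi_{\xi\xi}(X_1,X_2)=\Phi_{\xi\xi}(X_1',X_2')=O(1/v)$$
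and
$$\begin{aligned}
\Phi_{y\xi}(X_1,X_2)&=\omega(X_2)\Phi_y(X_1)+\Phi_{y\xi}(X_1,X_2')\\
&=\omega(X_1)\omega(X_2)\,\mathcal G\Phi+O(v).
\end{aligned}$$
Moreover, $|\sum_i\omega(e_i)\omega(Ae_i)|\le|A|$. Inserting these bounds, together with (8) and (9), into (12) yields
$$\mathcal Lw\le-(w-C_1)|A|^2+2(|m|w+C_1v)|A|-(m^2+2v^2)w+C_1v.$$

Put $\varepsilon=C_1/w$, and suppose that $\varepsilon\le1/2$. Divide by $w$ and maximize the right side over $|A|$:
$$\frac{\mathcal Lw}{w}\le\frac{(|m|+\varepsilon v)^2}{1-\varepsilon}-m^2-2v^2+\varepsilon v\le(C_2\varepsilon-2)v^2.$$
The last step uses $|m|\le Cv$. Thus $\mathcal Lw\le-v^2w$ whenever $w$ exceeds a fixed constant. Since $w\le Cv$, the proposition follows. ∎

## 4. Proof of Theorem A

**The cutoff.** Fix $t_0\in I$. For $\xi\in\mathcal C$, the maximal geodesic with velocity $\xi$ meets the spacelike Cauchy hypersurface $\{t=t_0\}$ exactly once, and transversally. Call the intersection point $(t_0,\pi(\xi))$. By the implicit function theorem, $\pi:\mathcal C\to M$ is smooth up to the null cone. It is invariant under scaling and under the geodesic flow.

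Let $\Omega_K=\Omega\cap(I\times K)$, which is compact. By (3), we can choose $\zeta\in C_c^\infty(M,[0,1])$ equal to $1$ on the projection of $J(\Omega_K)\cap\{t=t_0\}$. Put
$$\chi=\zeta\circ\pi,\qquad P=J(\{t_0\}\times\operatorname{supp}\zeta)\cap\Omega.$$
The set $P$ is compact by (3). We have $\chi=1$ over $\Omega_K$ and $\chi=0$ over $\Omega\setminus P$. Let $K'$ be the projection of $P$ to $M$.

**The bound for $v$.** Apply Proposition 1 with $\tau=t$. The function $w$ vanishes outside $K'$. For $0<s_0<S$, the function
$$h(s)=w_0+(2c(s-s_0))^{-1/2}$$
blows up as $s\downarrow s_0$ and satisfies $h'>-ch^3$. At a first contact of $w$ with $h$ we would have $h'\le\mathcal Lw\le-ch^3$, which is impossible. Letting $s_0\to0$ gives $w\le w_0+(2cs)^{-1/2}$. On $K$, the function $w$ is comparable to $v$, so the bound for $v$ follows.

If $u$ and $Du$ are continuous up to $s=0$ and the initial graph is spacelike, the same argument with a constant comparison function gives
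$$w\le\max\big(w_0,\ \sup w(\cdot,0)\big).\tag{13}$$

**The bound for $H$.** Choose $\eta\in C_c^\infty(M,[0,1])$ equal to $1$ on $K$. Enlarge $K'$ so that the bound for $v$ holds on $\operatorname{supp}\eta$. Fix $s_1\in(0,S)$ and put $V=1+1/s_1$. On $\operatorname{supp}\eta\times[s_1/2,s_1]$ we have $v^2\le CV$. Hence, by (6) and (7),
$$|\nabla\eta|^2+|\mathcal L\eta|+|q|\le CV.$$
At a positive maximum of $G=(s-s_1/2)\eta^2Z^2$ on this set, $\nabla Z/Z=-\nabla\eta/\eta$. By (5), at that point
$$0\le\tfrac12\mathcal L\log G=\frac1{2s-s_1}+\frac{\mathcal L\eta}{\eta}+2\frac{|\nabla\eta|^2}{\eta^2}-|A|^2-q.$$
Multiply by $(s-s_1/2)\eta^2$ and use $Z^2\le2n|A|^2+C$. This gives $G\le Cs_1V$. Evaluating at $s=s_1$, we get $Z^2\le CV$ on $K$. ∎

## 5. Proof of Theorem B

**Lemma 2.** *Let $D$ and $u_0$ be as in (P2), with $b^-(\cdot,0)\le u_0\le b^+(\cdot,0)$. The Dirichlet flow exists on $[0,S)$ and stays between the barriers. Here $b^-\le b^+$ suffices.*

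*Proof.* The barriers move away from the boundary data, so comparison gives $b^-\le u\le b^+$. Suppose that $S_*<S$. Then the graphs lie in a compact set $P=[t_1,t_2]\times D$. We will bound $v$, which contradicts (P2).

*A temporal function vanishing on the initial graph.* Put $r=t-u_0$. For small $\varepsilon>0$, this function is temporal on $P\cap\{|r|\le2\varepsilon\}$. Choose smooth functions $\phi_1,\phi_2$ vanishing at $0$ such that:

* $\phi_1'\ge0$, with $\phi_1'=1$ on $[-\varepsilon,\varepsilon]$ and $\phi_1'=0$ outside $[-2\varepsilon,2\varepsilon]$;
* $\phi_2\ge0$, with $\phi_2=1$ outside $[-\varepsilon,\varepsilon]$.

Let $\tau=\phi_1(r)+\varepsilon't\phi_2(r)$. Then
$$d\tau=(\phi_1'+\varepsilon't\phi_2')\,dr+\varepsilon'\phi_2\,dt.$$
For small $\varepsilon'>0$, both coefficients are nonnegative and they never vanish together. The first vanishes for $|r|\ge2\varepsilon$. Thus $\tau$ is temporal near $P$, and it vanishes on the graph of $u_0$.

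*The maximum principle.* Apply Proposition 1 with $\chi=1$, and write $w_\pm=\Psi_\pm(\nu)$. Consider the maximum of $\max(w_+,w_-)$ on $D\times[0,S']$, where $S'<S_*$. If it occurs at $s=0$, it is bounded by the data. If it occurs at an interior point with $s>0$, it is at most $w_0$.

Otherwise it occurs, with $s>0$, on the fixed boundary $\Gamma=\operatorname{graph}(u_0|_{\partial D})$. There $\tau=0$ and $w_+=w_-$, so both functions attain their maximum. Let $\mu$ be the outward unit conormal, and write $\dot\tau$ for $d\tau(\nu)$. The two inequalities $\mu(\log w_\pm)\ge0$ give
$$\lambda e^{\lambda L}|\mu(\tau)|\le\mu(\log\dot\tau).\tag{14}$$
Since $\tau$ vanishes on $\Gamma$,
$$\mu(\tau)^2=\dot\tau^2+\langle\bar\nabla\tau,\bar\nabla\tau\rangle\le\dot\tau^2,\qquad
\mu(\dot\tau)=\bar\nabla^2\tau(\mu,\nu)+\langle A\mu,\mu\rangle\mu(\tau).$$
On $\Gamma$ we have $u_s=0$, so $H=\mathcal H$. If $\vec H_\Gamma$ denotes the mean curvature vector of $\Gamma$ in $N$, it follows that
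$$\langle A\mu,\mu\rangle=\mathcal H+\langle\vec H_\Gamma,\nu\rangle=O(v).$$
Hence $|\mu(\log\dot\tau)|\le C_3\dot\tau$, with $C_3$ independent of $\lambda$.

Choose $\lambda\ge2C_3$. Then (14) gives $|\mu(\tau)|\le\dot\tau/2$, and therefore $\tfrac34\dot\tau^2\le|\langle\bar\nabla\tau,\bar\nabla\tau\rangle|$. In every case the maximum is bounded independently of $S'$. So $v$ is bounded. ∎

**Lemma 3.** *Let $u_0$ be as in Theorem B, and let $D\subset M$ be compact. Near $D$, the function $u_0$ is a uniform limit of smooth spacelike functions lying between $b^-(\cdot,0)$ and $b^+(\cdot,0)$.*

*Proof.* Work on a compact neighbourhood of $D$. For a covector $p$, write $|p|_t=\beta|p|_{g_t}$. For small $\varepsilon>0$, the function
$$\tilde u=\max\big(b^-(\cdot,0)+\varepsilon,\ \min(b^+(\cdot,0)-\varepsilon,\ u_0)\big)$$
is within $\varepsilon$ of $u_0$ and at least $\varepsilon$ away from both barriers. It satisfies $|D\tilde u|_{\tilde u}\le1$ almost everywhere.

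On the relevant compact set, $|p|_{t'}\le e^{C|t-t'|}|p|_t$. Fix $k>C$ and put $\hat u=\tilde u-\varepsilon'e^{k\tilde u}$. For small $\varepsilon'>0$,
$$|D\hat u|_{\hat u}\le(1-\varepsilon'ke^{k\tilde u})\exp(C\varepsilon'e^{k\tilde u})\le\exp\big(-(k-C)\varepsilon'e^{k\tilde u}\big).$$
The right side is bounded away from $1$. The norms are convex and vary continuously, so mollification with a partition of unity gives smooth spacelike functions arbitrarily close to $\hat u$. If $\varepsilon'$ is small enough, these lie between the barriers. ∎

*Proof of Theorem B.* Exhaust $M$ by compact smooth domains $D_j$, taking $D_j=M$ if $M$ is compact. Choose $u_{0,j}$ by Lemma 3 with $|u_{0,j}-u_0|\le1/j$ on $D_j$. If $u_0$ is spacelike and $C^3$, take $u_{0,j}=u_0$ instead. Let $u_j$ be the Dirichlet flows given by Lemma 2.

For $s\le S'<S$, all these flows lie in the slab between $b^-(\cdot,S')$ and $b^+(\cdot,S')$. On any given compact set, Theorem A applies to $u_j$ for all large $j$, with a constant independent of $j$. By (P1), a subsequence converges locally in $C^{2,1}$ to a flow $u$ on $M\times(0,S)$. Its graphs lie between the barriers, so they are Cauchy.

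By (1) and (2), we have $|\partial_su_j|\le C(1+s^{-1/2})$ locally. Integrating and passing to the limit gives
$$|u(\cdot,s)-u_0|\le C(s+\sqrt s)$$
on compact sets. For spacelike $C^3$ data, (13) and (P1) give $C^{2,\alpha}$ bounds up to $s=0$. ∎

## 6. Proof of Theorem C

**Lemma 4.** *If a flow on $M\times(0,\infty)$ stays in a slab and has a pointwise limit $u_\infty$ as $s\to\infty$, then it converges.*

*Proof.* By Theorem A and (P1), the translates $u(\cdot,\cdot+k)$, for $k\ge1$, have locally uniform bounds on $v$ and in $C^{\ell+2,\alpha}$ on $M\times[0,1]$. Their only possible limit is the time-independent function $u_\infty$. By Arzelà–Ascoli they converge to it locally, together with $\partial_su$ and $\ell+2$ spatial derivatives. Thus $u_\infty$ is spacelike and $Q[u_\infty]=0$. It lies in the slab, so it is Cauchy. ∎

*Part 1* follows at once from Lemma 4.

*Part 2.* For necessity, take $b$ to be the limit of the flow.

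For sufficiency, use the construction of Section 5 with $b^-=u_0$, $b^+=b$ and $u_{0,j}=u_0$. Lemma 3 is not needed, so the two barriers may touch. We have $u_j(\cdot,h)\ge u_0$ for every $h>0$. Comparing $u_j(\cdot,\cdot+h)$ with $u_j$ shows that $u_j$ is nondecreasing in $s$. Hence so is the limit flow, and it converges by part 1.

By comparison, the functions $u_j$ lie below every admissible $b$, and therefore so does $u_\infty$. Since $u_\infty$ is itself admissible, it is the smallest one.

*Part 3.* For the Dirichlet flows $u_j$, the function $Z$ vanishes on $\partial D_j$ for $s>0$. Since $\mathcal H$ is bounded,
$$|A|^2+q\ge H^2/n+\delta\ge\max(\delta,cZ^2)$$
for some $c>0$ independent of $j$. By (5),
$$\mathcal L(Z^2)\le-2\max(\delta,cZ^2)Z^2.$$
The maximum principle first gives $Z^2\le1/(2cs)$. Applied again from $s=1$, it gives $Z^2\le e^{-2\delta(s-1)}/(2c)$ for $s\ge1$.

This bound passes to the limit flow. By (1), the function $\partial_su(x,\cdot)$ is integrable on $[1,\infty)$ for each $x$. Lemma 4 completes the proof. ∎

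## 7. Proofs of the corollaries

### Corollary D

Since $M$ is complete, the slices are Cauchy. Their mean curvature is $nf'/f$.

*Part 1.* The functions $b^\pm=\pm(c_1+c_2s)$ are barriers enclosing $u_0$, provided that $c_1>\sup|u_0|$ and $c_2\ge\sup|nf'/f-\mathcal H|$. Apply Theorem B.

*Part 2.* In Section 4, take $t_0=t_1$ and let $K$ be a ball of fixed radius about an arbitrary point $x_0$. Causal curves in $\Omega$ project to curves of length at most $\int_{t_1}^{t_2}dt/f$. So $\zeta$ and $\eta$ can be chosen with supports of fixed radius, and with derivative bounds independent of $x_0$.

Causal geodesics, parametrized by $t\in[t_1,t_2]$, solve an ODE whose coefficients have uniformly bounded derivatives in normal charts of $M$. Hence the derivatives of $\pi$, at vectors over $\Omega$ with $\|\xi\|=1$, are uniformly bounded. All constants in Sections 3 and 4, and in (P1), are therefore independent of $x_0$. This proves the uniform estimates. In particular, initial values are attained uniformly.

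For uniqueness, use the conformal time $z=\int dt/f$, and let $u$ now denote the $z$-height. The metric is $f^2(-dz^2+\tilde g)$, so
$$v=(1-|Du|^2)^{-1/2},\qquad fH=\operatorname{div}_{\tilde g}(vDu)+nf'v,$$
where $f'$ still means $df/dt$. Equation (1) becomes
$$f^2u_s=a^{ij}(Du)D_{ij}u+B(x,u,Du),\tag{15}$$
with
$$a^{ij}=\tilde g^{ij}+v^2u^iu^j,\qquad B=nf'-f\mathcal H/v.$$

Let $d=u_1-u_2$ be the difference of two flows in $\Omega$. Subtracting their equations gives a linear parabolic equation for $d$, whose coefficients are bounded for $s\ge\varepsilon$, for each $\varepsilon>0$. Its zeroth-order coefficient is
$$c=\frac1{f^2|_{z=u_1}}\int_0^1\Big[\partial_zB(x,z,Du_2)-\partial_z(f^2)\,\partial_su_2\Big]_{z=u_2+\theta d}\,d\theta.\tag{16}$$
By the uniform estimate, $c\le C(1+s^{-1/2})$.

The maximum principle for bounded solutions holds on $M$, because $M$ has an exhaustion function with bounded gradient and Hessian. It gives
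$$\sup|d(\cdot,s)|\le e^{C(s+2\sqrt s)}\sup|d(\cdot,\varepsilon)|.$$
Letting $\varepsilon\to0$ proves uniqueness.

*Part 3.* Theorem C(2) gives a stationary solution $u_*$ in $\Omega$. By part 2, its gradient function is bounded by a constant $v_*$. Theorem B gives a flow $u$ for all time from any Cauchy graph in $\Omega$.

Take $u_1=u$ and $u_2=u_*$ in (16). Since $f''\le0$ and $1\le v\le v_*$ along $u_*$,
$$\partial_zB=f\Big(nf''-\frac{\partial_t(f\mathcal H)}{v}\Big)\le\frac fv\big(nf''-\partial_t(f\mathcal H)\big)\le-\frac{f\delta}{v_*}.$$
Thus $c\le-\kappa$ for some $\kappa>0$, and $\sup|u-u_*|\le Ce^{-\kappa s}$. Applied to a second stationary solution, this shows that $u_*$ is unique. Interpolation with the uniform $C^{\ell+2,\alpha}$ bounds gives exponential convergence in $C^{\ell+2}(M)$. ∎

### Corollary E

We may assume that $c=0$. Constants are barriers, so Theorem B gives a flow $u=\lim u_j$ for all time. The equation is $u_s=a^{ij}(Du)D_{ij}u$, with $a^{ij}$ as in (15).

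We first construct a smooth function $\rho\ge1$ on $M$ with
$$\tilde\Delta\rho\ge1,\qquad |D^2\rho|\le C_4,\qquad |D\rho|^2\le C_4\rho.$$
Asymptotic flatness gives $D^2(r^2)=2\tilde g+o(1)$. Choose $R$ so that $\tilde\Delta(r^2)\ge1$ for $r\ge R$. Regard the compact core as part of $\{r<R\}$, and choose:

* a solution $\phi$ of $\tilde\Delta\phi=1$ on $\{r\le R+3\}$;
* a cutoff $\eta$ equal to $1$ on $\{r\le R+1\}$ and supported in $\{r\le R+2\}$;
* a smooth convex function $\theta$ that vanishes on $(-\infty,R^2]$ and has $\theta'=1$ on $[(R+1)^2,\infty)$.

For large $\Lambda$, the function $\rho=\eta\phi+\Lambda(1+\theta(r^2))$ has the required properties.

Put $\kappa=1/(2C_4)$ and $\sigma=s+s_0$, and define
$$h=(1+\sup|u_0|)\,(s_0/\sigma)^{\kappa/2}\,e^{-\kappa\rho/\sigma}.$$
Then $|Dh|=O(s_0^{-1/2})$ uniformly. So for large $s_0$, the coefficients $a^{ij}=a^{ij}(Dh)$ satisfy $a^{ij}D_{ij}\rho\ge1/2$ and $a^{ij}\rho_i\rho_j\le2C_4\rho$. Consequently,
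$$\frac{h_s-a^{ij}D_{ij}h}{h}=\frac\kappa\sigma\Big(a^{ij}D_{ij}\rho-\frac12\Big)+\frac\kappa{\sigma^2}\big(\rho-\kappa a^{ij}\rho_i\rho_j\big)\ge0.$$

Given $\varepsilon>0$, enlarge $s_0$ so that $h(\cdot,0)\ge|u_0|$ on the compact set $\{|u_0|\ge\varepsilon\}$. For large $j$, we then have $|u_j|\le2\varepsilon+h$ on the parabolic boundary of $D_j\times[0,\infty)$. By comparison this holds throughout, and so $|u|\le2\varepsilon+h$.

Since $h\to0$ uniformly as $s\to\infty$, and $\varepsilon$ is arbitrary, $u\to0$ uniformly. Lemma 4 gives locally smooth convergence. Under bounded geometry, Corollary D(2) and interpolation give uniform convergence of all derivatives. ∎

## References

[BGP] C. Bär, N. Ginoux, F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, EMS, 2007.

[B1] R. Bartnik, Existence of maximal surfaces in asymptotically flat spacetimes, *Comm. Math. Phys.* 94 (1984), 155–175.

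[B2] R. Bartnik, Regularity of variational maximal surfaces, *Acta Math.* 161 (1988), 145–181.

[BSi] R. Bartnik, L. Simon, Spacelike hypersurfaces with prescribed boundary values and mean curvature, *Comm. Math. Phys.* 87 (1982), 131–152.

[BS] A. Bernal, M. Sánchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, *Comm. Math. Phys.* 257 (2005), 43–50.

[E1] K. Ecker, On mean curvature flow of spacelike hypersurfaces in asymptotically flat spacetimes, *J. Austral. Math. Soc. Ser. A* 55 (1993), 41–59.

[E2] K. Ecker, Interior estimates and longtime solutions for mean curvature flow of noncompact spacelike hypersurfaces in Minkowski space, *J. Differential Geom.* 46 (1997), 481–498.

[E3] K. Ecker, Mean curvature flow of spacelike hypersurfaces near null initial data, *Comm. Anal. Geom.* 11 (2003), 181–205.

[EH] K. Ecker, G. Huisken, Parabolic methods for the construction of spacelike slices of prescribed mean curvature in cosmological spacetimes, *Comm. Math. Phys.* 135 (1991), 595–613.

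[GV] G. Gentile, B. Vertman, Prescribed mean curvature flow of non-compact space-like Cauchy hypersurfaces, arXiv:2202.02424.

[G] C. Gerhardt, Hypersurfaces of prescribed mean curvature in Lorentzian manifolds, *Math. Z.* 235 (2000), 83–97.

[Ha] H. P. Halldorsson, Self-similar solutions to the mean curvature flow in the Minkowski plane $\mathbf R^{1,1}$, arXiv:1212.0276.

[HS] O. Hershkovits, L. Senatore, Mean curvature flow in de Sitter space, arXiv:2307.11504.

[K] K. Kröncke, O. Lindblad Petersen, F. Lubbe, T. Marxen, W. Maurer, W. Meiser, O. C. Schnürer, Á. Szabó, B. Vertman, Mean curvature flow in asymptotically flat product spacetimes, arXiv:1903.03502.

[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[T] L.-F. Tam, Prescribed mean curvature flow for noncompact hypersurfaces in Lorentz manifolds, arXiv:2406.04667.
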